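\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathscr P}
\newcommand{\SSS}{\mathscr S}
\newcommand{\FF}{\mathscr F}
\newcommand{\JJ}{\mathscr J}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[ITPFI factors classified by the invariant T]{ITPFI factors classified by the invariant T and the distribution of prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
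\maketitle

\section{Introduction}

The subject of this paper is the isomorphism problem for ITPFI factors
\[
M=\bigotimes_{n\ge1}(M_n,\phi_n),
\]
where $M_n$ is a type I factor and $\phi_n$ is a faithful normal state with eigenvalues $\lambda_{n,k}$. Our main examples are the factors $M_{\beta,\SSS}$ of F.~P. Boca and A. Zaharescu \cite{BZ}. Here $\beta\in(0,1]$, the index runs over a subset $\SSS$ of the set $\PP$ of primes, and the eigenvalues at $p$ are $(1-p^{-\beta})p^{-\beta k}$, $k\ge0$. These factors come from the Bost--Connes system \cite{BC}. For $\beta=1$ they are the group von Neumann algebras of the restricted products, over $p\in\SSS$, of the $p$-adic $ax+b$ groups \cite{Bl}.

We record the ratios of the eigenvalues in the measure
\[
\nu=\sum_n\sum_{k,l}\lambda_{n,k}\lambda_{n,l}\,\delta_{\log(\lambda_{n,k}/\lambda_{n,l})}.
\]
Connes' invariant T is then given by an explicit series \cite[Corollary 1.3.9]{Co1}:
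\begin{equation}\label{T}
\T(M)=\Big\{t\in\R:\int(1-\cos ta)\,d\nu(a)<\infty\Big\}.
\end{equation}
The complete invariant in type III is the flow of weights \cite{CT,Co2,Kr,Ha}, which is much harder to compute. In general $\T(M)$ does not even determine the type, and ITPFI factors cannot be classified by countable structures \cite{ST}. We show that these failures require a very lacunary list of eigenvalues, and we find the threshold at which they begin.

For a countable subgroup $G$ of $\R$, let $R(G)$ be the injective type III factor whose flow of weights is the translation flow on the compact group $\widehat G$ with Haar measure. Such flows are said to have \emph{pure point spectrum}. The factor $R(\{0\})$ is the Araki--Woods factor $R_\infty$, and $R(2\pi\Z/\log\lambda)$ is the Powers factor $R_\lambda$. If $G$ is dense, $R(G)$ is of type III$_0$. Our criterion uses the part of \eqref{T} which comes from the first period of the cosine,
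\[
B(t)=\int_{|a|\le 2\pi/t}(1-\cos ta)\,d\nu(a)\in[0,\infty],\qquad t>0.
\]
In \S\S2 and 3 we prove the main result.

\begin{thm}\label{main}
Let $M$ be any ITPFI factor, and assume that
\begin{equation}\label{test}
\int_0^1e^{-\theta B(t)}\,\frac{dt}{t}<\infty\qquad\text{for some }\theta\in(0,1).
\end{equation}
Then $\T(M)$ is countable and $M\cong R(\T(M))$. Thus two such factors are isomorphic if and only if they have the same $\T$-group, and
\[
\operatorname{S}(M)=\{0\}\cup\{\lambda>0:\lambda^{it}=1\text{ for all }t\in\T(M)\}.
\]
\end{thm}

Nothing is assumed about the sizes of the $M_n$ or about the arithmetic of the eigenvalues. To verify \eqref{test} one only needs a lower bound for $V(R)=\int_{|a|\le R}a^2\,d\nu(a)$. Put
\[
\kappa=\bigg(4\int_0^{2\pi}\frac{1-\cos x}{x}\,dx\bigg)^{-1}=0.1025\ldots
\]

\begin{cor}\label{cor}
Each of the following conditions implies \eqref{test}:
\begin{itemize}
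\item[(i)] $\liminf_{R\to\infty}V(R)/(R^2\log\log R)>2\kappa$;
\item[(ii)] the dimension of $M_n$ is bounded by a polynomial in $n$, and for some $\eps>0$ and all large $N$,
\[
\sum_{n\le N}\sum_{k,l}\lambda_{n,k}\lambda_{n,l}\min\Big(1,\log^2\frac{\lambda_{n,k}}{\lambda_{n,l}}\Big)\ge(\log N)^{2+\eps}.
\]
\end{itemize}
\end{cor}

The series in (ii) diverges exactly when $M$ is of type III (see \cite{Mo} and \cite[\S2.3]{BV1}). So a product of $2\times2$ matrix algebras of type III is determined by T unless this divergence is very slow.

The earlier general criteria that we know of conclude that the flow is periodic or trivial, so they exclude type III$_0$. They go back to H. Araki and E.~J. Woods \cite{AW} and, for random walks, to S. Orey \cite{Or} and J. Mineka \cite{Mi}; see \cite[\S2.3]{BV1}. The basic case is the one where $V(R)=\infty$ for some $R$. In type III$_0$, pure point flows were obtained from specially constructed lists by T. Hamachi and M. Osikawa \cite{HO}, by T. Giordano and G. Skandalis \cite{GS}, and by T. Berendschot and S. Vaes \cite{BV2}, who proved that every $R(G)$ is ITPFI$_2$. Theorem \ref{main} shows that pure point spectrum is forced by a growth condition alone.

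In \S4 we turn to primes, with $\beta<1$. We first obtain a converse: an injective factor has a pure point flow of weights if and only if it has an eigenvalue list satisfying \eqref{test}.

\begin{thm}\label{converse}
For every $\beta\in(0,1)$ and every countable subgroup $G$ of $\R$, there is $\SSS\subset\PP$ such that $M_{\beta,\SSS}$ satisfies \eqref{test} and is isomorphic to $R(G)$.
\end{thm}

We then show that the criterion is sharp, including its constant. Set
\[
c_\beta(\SSS)=\liminf_{x\to\infty}\frac{1}{(\log x)^2\log\log\log x}\sum_{p\in\SSS,\,p\le x}\frac{(\log p)^2}{p^\beta}.
\]
This number is infinite if, for instance, $\SSS$ has at least $x^{\beta+\eps}$ elements up to $x$ for all large $x$.

\begin{thm}\label{threshold}
Let $\beta\in(0,1)$ and $0<c<\kappa$.
\begin{itemize}
\item[(i)] If $c_\beta(\SSS)>\kappa$, then $G=\T(M_{\beta,\SSS})$ is countable and $M_{\beta,\SSS}\cong R(G)$.
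\item[(ii)] There is a set with $c_\beta(\SSS)\ge c$ such that $M_{\beta,\SSS}$ is of type {\rm III}$_0$ and $\T(M_{\beta,\SSS})=\{0\}$.
\item[(iii)] No Borel assignment of countable structures to the sets with $c_\beta(\SSS)\ge c$ is a complete isomorphism invariant for $M_{\beta,\SSS}$.
\end{itemize}
\end{thm}

We do not decide the case $c_\beta(\SSS)=\kappa$. When $\beta=1$, the function $B$ is bounded near $0$ and Theorem \ref{main} never applies. In \S5 we use instead the fact that primes cannot cluster, and find two other thresholds.

\begin{thm}\label{one}
Let $\SSS\subset\PP$ and $H(x)=\sum_{p\in\SSS,\,p\le x}1/p$.
\begin{itemize}
\item[(i)] If $\limsup H(x)/(\log\log x)^{2/3}>0$, then $M_{1,\SSS}\cong R_\infty$.
\item[(ii)] If $\liminf H(x)/(\log\log x)^{1/2}>0$, then $G=\T(M_{1,\SSS})$ has rank at most one over $\Q$ and $M_{1,\SSS}\cong R(G)$. Every subgroup of $\R$ of rank at most one occurs.
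\end{itemize}
Neither exponent can be lowered.
\end{thm}

For comparison, \cite{BZ} identifies the factor for $\SSS=\PP$ and for particular sets which give $R_\lambda$. Its main result on type III$_0$ is the following \emph{separation theorem} \cite[Theorem 1.2]{BZ}, which we shall use: given $\beta\in(0,1]$, a countable group $G\subset\R$ and a countable set $\Sigma\subset\R\setminus G$, some $\T(M_{\beta,\SSS})$ contains $G$ and misses $\Sigma$.

\medskip
{\bf Notation.}
\begin{itemize}
\item[] $\widehat\mu(t)=\int e^{itx}d\mu(x)$, and $f_s(x)=f(x-s)$;
\item[] $\FF$ is the space of Schwartz functions with compactly supported Fourier transform;
\item[] $\|x\|$ denotes the distance from a real number $x$ to the nearest integer;
\item[] $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$;
\item[] for a positive measure $\rho$, we put $\psi_\rho(t)=\int(1-\cos ta)\,d\rho(a)$ and define $B_\rho$ like $B$.
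\end{itemize}
The function $\sqrt{\psi_\rho}$ is subadditive, so $\psi_\rho(t\pm t')\le2\psi_\rho(t)+2\psi_\rho(t')$.

\section{Flows with pure point spectrum}

Let $X_1,X_2,\ldots$ be independent real random variables with laws $\mu_n$. Let $U$ be independent of them, with law equivalent to Lebesgue measure. The tail $\sigma$-algebra of the walk $U+X_1+\dots+X_n$ defines a measure space $\Omega$. Translation of $U$ gives an ergodic flow on $\Omega$, which we call the \emph{tail flow}. We use the following known facts.
\begin{itemize}
\item[(a)] If $X_n=-\log\lambda_{n,k}$ with probability $\lambda_{n,k}$, the tail flow is the flow of weights of $M$ \cite[Theorem 3.1]{CW}.
\item[(b)] The eigenvalues of the tail flow are the $t$ with $\sum_n(1-|\widehat\mu_n(t)|^2)<\infty$ (see \cite[Proposition 2.1]{BV1}). In case (a) they form the group $\T(M)$.
\item[(c)] The tail flow is unchanged if we add constants to the $X_n$, delete finitely many of them, or sum them in finite blocks. It is also unchanged if we replace $X_n$ by $\widetilde X_n$, provided that $\sum_n\EE(X_n-\widetilde X_n)^2<\infty$ or that the total variation distances between their laws are summable \cite[\S3.1]{BV2}.
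\end{itemize}
For $M_{\beta,\SSS}$ we may therefore take $X_p=\beta K_p\log p$, where $\Prob(K_p=k)=(1-p^{-\beta})p^{-\beta k}$.

Martingale convergence identifies $L^\infty(\Omega)$ with the space of bounded sequences $(h_n)_{n\ge0}$ in $L^\infty(\R)$ such that $h_{n-1}(x)=\EE h_n(x+X_n)$ \cite[\S2]{CW}. For $g\in L^1(\R)$, the functional $\omega_{n,g}(h)=\int gh_n$ belongs to $L^1(\Omega)$, and its norm is
\[
D_n(g)=\inf_N\|g*\mu_{n+1}*\dots*\mu_N\|_1.
\]
Indeed, one inequality follows from $\omega_{n,g}=\omega_{n+1,g*\mu_{n+1}}$. For the other, choose $h_N$ in the unit ball norming the $N$th convolution, define $h_m$ for $m<N$ by the recursion, and take a weak$^*$ cluster point as $N\to\infty$.

\begin{lem}\label{bohr}
Suppose that for all $n\ge0$, $f\in\FF$ and $\eps>0$, there are a finite set $F\subset\R$ and $\delta>0$ such that $D_n(f_s-f)\le\eps$ whenever $\max_{t\in F}|e^{its}-1|\le\delta$. Then the tail flow has pure point spectrum.
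\end{lem}

\begin{proof}
Finitely many translates of this set of $s$ cover $\R$. Hence the orbit of $\omega_{n,f}$ in $L^1(\Omega)$ is totally bounded. These functionals separate the points of $L^\infty(\Omega)$, so they span a dense subspace, and all orbits in $L^1(\Omega)$ are relatively compact. The closure of the flow in $\operatorname{Aut}L^\infty(\Omega)$ is thus a compact metrizable abelian group $K$, which acts faithfully and ergodically. Therefore $\Omega\cong K$ with Haar measure, and $\widehat K$ is the group of eigenvalues.
\end{proof}

The next lemma is a classical device for positive definite functions, familiar from the theory of concentration functions (cf.\ \cite{Es}).

\begin{lem}\label{pd}
If $\rho$ is a finite positive measure and $0<r\le R$, then
\[
\int_{-R}^Re^{-\psi_\rho(t)}dt\le\frac{5R}{r}\int_{-r}^re^{-\psi_\rho(t)}dt .
\]
\end{lem}

\begin{proof}
The positive function $e^{-\psi_\rho}$ is the Fourier transform of a symmetric compound Poisson law, and $\Delta(t)=(1-|t|/r)_+$ has a non-negative Fourier transform. Hence $\int\Delta(t-t_0)e^{-\psi_\rho(t)}dt$ is largest for $t_0=0$. The translates $\Delta(t-jr)$, $|j|\le\lceil R/r\rceil$, add up to $1$ on $[-R,R]$.
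\end{proof}

The $X_n$ may have very large jumps, which we remove by conditioning. Let $Y_1,\ldots,Y_N$ be the sums of the $X_m$ over disjoint finite sets of indices $m>n$. Let $\xi_j$ be further random variables such that the pairs $(Y_j,\xi_j)$ are independent. Let $Y_j'$ be a conditionally independent copy of $Y_j$ given $\xi_j$. We call the sum $\rho$ of the laws of the $Y_j-Y_j'$ a \emph{pair measure beyond $n$}, and we put $\sigma(\rho)^2=\int a^2d\rho(a)$.

\begin{lem}\label{cond}
Let $\rho$ be a pair measure beyond $n$ with $0<\sigma=\sigma(\rho)<\infty$. For $g\in\FF$ and $K>0$,
\[
D_n(g)\le\frac{\|g\|_1}{2K^2}+\int_{|x|>K\sigma}|g|+\bigg(K\sigma\int|\widehat g|^2e^{-\psi_\rho}\bigg)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\mu^\xi$ be the law of $\sum Y_j$ given all the $\xi_j$, with mean $m^\xi$ and variance $v^\xi$. Then $D_n(g)\le\EE\|g*\mu^\xi\|_1$ and $\EE v^\xi=\sigma^2/2$. Moreover,
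\[
\EE|\widehat{\mu^\xi}(t)|^2=\prod_j\EE\cos t(Y_j-Y_j')\le e^{-\psi_\rho(t)},
\]
because each term of the product is non-negative. By Chebyshev's inequality, the integral of $|g*\mu^\xi|$ over $|x-m^\xi|>2K\sigma$ is at most $\|g\|_1v^\xi/(K\sigma)^2+\int_{|x|>K\sigma}|g|$. The integral over the remaining interval is at most $(4K\sigma)^{1/2}\|g*\mu^\xi\|_2$. Take expectations, and use Jensen's inequality and Plancherel's formula.
\end{proof}

\begin{prop}\label{crit}
Let $\theta\in(0,1)$. Suppose that for each $n$ there are pair measures $\rho_k$ beyond $n$ such that $\sigma_k=\sigma(\rho_k)$ is finite, $\sigma_k\to\infty$, and
\[
\sup_k\ \sigma_k\int_{-1}^1e^{-\theta\psi_{\rho_k}(t)}dt<\infty .
\]
Then the tail flow has pure point spectrum.
\end{prop}

\begin{proof}
Fix $n$ and $f\in\FF$, with $\widehat f$ supported in $[-A,A]$, and write $\psi_k=\psi_{\rho_k}$. We may assume $\sigma_k\ge1$. By Lemma \ref{pd}, there is $C$ such that $\sigma_k\int_{-A-1}^{A+1}e^{-\theta\psi_k}\le C$ for all $k$.

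Let $y>0$ and $E_k=\{t\in[-A,A]:\psi_k(t)\le y\}$. Since $\psi_k(t)\le\sigma_k^2t^2/2$, we have $\psi_k\le2y+1$ within distance $1/\sigma_k$ of $E_k$. Hence a $2/\sigma_k$-separated subset of $E_k$ has at most $L=Ce^{2y+1}$ points, and $E_k$ is covered by at most $L$ intervals of length $4/\sigma_k$. Along a subsequence their centres converge to the points of a finite set $F$. On the rest of $[-A,A]$ we have $e^{-\psi_k}\le e^{-(1-\theta)y}e^{-\theta\psi_k}$.

Apply Lemma \ref{cond} to $g=f_s-f$ and let $k\to\infty$ along the subsequence. For every $s$ this gives
\[
D_n(f_s-f)\le\|f\|_1\bigg(\frac1{K^2}+2\sqrt K\Big(L\max_{t\in F}|e^{its}-1|^2+Ce^{-(1-\theta)y}\Big)^{1/2}\bigg).
\]
Choosing first $K$, then $y$ and then $\delta$, we obtain the hypothesis of Lemma \ref{bohr}.
\end{proof}

\section{An integral test for eigenvalue lists}

We have no information on where $\psi_\rho$ is small. The next lemma makes such information unnecessary, because it compares the integral of $e^{-\psi_\rho}$ at one scale with the same integral at the next scale.

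Put $\gamma(x)=(1-\cos x)/x^2$ for $|x|\le2\pi$, with $\gamma(0)=\frac12$, and $\gamma(x)=0$ otherwise. Then $\gamma$ is non-increasing on $[0,\infty)$, and
\begin{equation}\label{Bgamma}
B_\rho(t)=t^2\int\gamma(ta)\,a^2d\rho(a).
\end{equation}
In particular $B_\rho(t)/t^2$ is non-increasing.

\begin{lem}\label{scale}
Let $q>1$, let $\rho$ be a finite positive measure and put $I(r)=\int_{-r}^re^{-\psi_\rho}$. For all $r>0$,
\[
I(r)\le\big(1+C_q\,e^{-B_\rho(qr)/q^5}\big)\,I(r/q),
\]
where $C_q$ depends only on $q$.
\end{lem}

\begin{proof}
Write $\psi_\rho=\psi_1+\psi_2$, where $\psi_1$ comes from the restriction of $\rho$ to $|a|\le2\pi/(qr)$. Put $b=\psi_1(r)$. The function $\psi_1(t)/t^2$ is non-increasing on $(0,qr]$, so
\[
b\ge B_\rho(qr)/q^2,\qquad\psi_1(t)\ge b/q^2\quad\text{for }r/q\le|t|\le r .
\]
Also $\psi_1(t)\le bt^2/(2r^2\gamma(2\pi/q))$ for all $t$. Hence $\psi_1$ is bounded in terms of $q$ on $[-r',r']$, where $r'=r/(q\sqrt{1+b})$. By Lemma \ref{pd} applied to $\psi_2$,
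\[
I(r)-I(r/q)\le e^{-b/q^2}\int_{-r}^re^{-\psi_2}\le5q\sqrt{1+b}\;e^{-b/q^2}\int_{-r'}^{r'}e^{-\psi_2}\le C_q\,e^{-b/q^3}I(r/q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X_n$ as in (a). Then $\nu=\sum\nu_n$, where $\nu_n$ is the law of the difference of two independent copies of $X_n$. We check the hypothesis of Proposition \ref{crit}. Deleting finitely many $X_n$ changes $B$ by a bounded function, so it is enough to find pair measures beyond $0$.

Choose $q>1$ with $\theta'=\theta q^9<1$. Put $t_j=q^{-j}$ and $b_j=\min(B(t_j),j)$. Since $B(t)\le q^2B(t_j)$ on $[t_j,t_{j-1}]$, condition \eqref{test} gives
\begin{equation}\label{sum}
\sum_{j\ge0}e^{-\theta q^2b_j}<\infty .
\end{equation}

Fix $k$ and put $R=2\pi q^k/(1-1/q)$. Take $Y_n=X_n$ and $\xi_n=(U_n,\lfloor U_n+X_n/R\rfloor)$, where the $U_n$ are new independent variables, uniform on $[0,1]$. Thus $\xi_n$ tells us which cell of a random partition of $\R$ into intervals of length $R$ contains $X_n$. Given $U_n$, the law of $(Y_n,Y_n')$ is
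\[
\sum_Q\frac{\mu_n|_Q\otimes\mu_n|_Q}{\mu_n(Q)}\ge\sum_Q\mu_n|_Q\otimes\mu_n|_Q,
\]
where $Q$ runs over the cells of positive mass. Two points at distance $|a|$ lie in the same cell with probability $(1-|a|/R)_+$. So the law of $Y_n-Y_n'$ is supported in $[-R,R]$ and dominates $\nu_n/q$ on $|a|\le2\pi/t_k$. Summing over $n\le N$, with $N$ large, we get a pair measure $\rho_k$ supported in $[-R,R]$ such that
\[
B_{\rho_k}(t_j)\ge b_j/q^2\qquad\text{for }0\le j\le k .
\]
In particular $\sigma_k^2\ge2t_k^{-2}b_k/q^2\to\infty$.

Let $I(r)=\int_{-r}^re^{-\theta'\psi_{\rho_k}}$. Lemma \ref{scale}, applied to $\theta'\rho_k$, yields
\[
I(t_{j+1})\le\big(1+C_qe^{-\theta q^2b_j}\big)I(t_{j+2})\qquad\text{for }0\le j\le k .
\]
Multiply these inequalities and use \eqref{sum}. Together with Lemma \ref{pd} at both ends, this gives
\[
I(1)\ll I(t_1)\ll I(t_{k+2})\le I(t_k)\ll I(1/R),
\]
with constants independent of $k$. For $|t|\le1/R$ we have $\psi_{\rho_k}(t)\ge\sigma_k^2t^2/3$, whence $I(1/R)\ll1/\sigma_k$.

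By Proposition \ref{crit}, (a) and (b), the flow of weights has pure point spectrum $\T(M)$. So $M$ is of type III, and $M\cong R(\T(M))$ by the classification of injective factors. Finally, the logarithms of the non-zero elements of $\operatorname{S}(M)$ form the kernel of the flow \cite{CT}.
\end{proof}

The proof applies to the tail flow of any sequence of independent real random variables.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By \eqref{Bgamma} and Fubini's theorem,
\[
B(t)=\int_0^{2\pi}t^2V(x/t)\,(-\gamma'(x))\,dx .
\]
Since $\int_0^{2\pi}x^2(-\gamma'(x))\,dx=1/(2\kappa)$, Fatou's lemma gives $\liminf_{t\to0}B(t)/\log\log(1/t)>1$. This implies \eqref{test}.

(ii) For some $C$ and all large $N$, the first $N$ states have at most $N^C$ eigenvalues in all. Take $N=\lfloor e^{R/C}\rfloor$. A pair with $|\log(\lambda_{n,k}/\lambda_{n,l})|>R$ contains an eigenvalue smaller than $e^{-R}$, so such pairs contribute at most $2$ to the sum in (ii). Hence $V(R)\gg R^{2+\eps}$, and (i) applies.
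\end{proof}

\section{The case $\beta\in(0,1)$}

For $M_{\beta,\SSS}$ a direct computation gives
\begin{equation}\label{nup}
\nu=\sum_{p\in\SSS}\frac{1-p^{-\beta}}{1+p^{-\beta}}\sum_{k\in\Z}p^{-\beta|k|}\,\delta_{k\beta\log p}.
\end{equation}
The terms $k=\pm1$ show that the lower limit in Corollary \ref{cor}(i) is at least $2c_\beta(\SSS)$. This proves Theorem \ref{threshold}(i). For the constructions we use the next lemma.

\begin{lem}\label{lift}
Let $a_n>0$ satisfy $a_{n+1}\ge a_n+1$, and let $m_n>0$ satisfy $m_n\le\sqrt{a_n}$ for large $n$. Let $\SSS_n$ be the shortest initial segment of the primes $p\ge e^{a_n/\beta}$ with $\sum_{p\in\SSS_n}p^{-\beta}\ge m_n$. If $n_0$ is large, then
\begin{equation}\label{window}
a_n\le\beta\log p\le a_n+1/a_n\qquad\text{for }p\in\SSS_n,\ n\ge n_0 .
\end{equation}
For $\SSS=\bigcup_{n\ge n_0}\SSS_n$, the flow of weights of $M_{\beta,\SSS}$ is the tail flow of $(a_n\Pi_n)_n$, where the $\Pi_n$ are independent Poisson variables with means $m_n$. In particular,
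\[
\T(M_{\beta,\SSS})=\Big\{t:\sum_nm_n(1-\cos ta_n)<\infty\Big\}.
\]
\end{lem}

\begin{proof}
By the prime number theorem with its classical error term, the sum of $p^{-\beta}$ over the window \eqref{window} is $\gg e^{(1/\beta-1)a_n}/a_n^2$. This exceeds $\sqrt{a_n}$ for large $n$, which proves \eqref{window}. Also $\sum_{p\in\SSS_n}p^{-\beta}=m_n+O(e^{-a_n})$.

Since $\sum_n(m_n+1)/a_n^2<\infty$, fact (c) allows us to replace $X_p$ by $a_nK_p$ for $p\in\SSS_n$. The law of $K_p$ is within $O(p^{-2\beta})$, in total variation, of the Poisson law with mean $p^{-\beta}$. So the law of $\sum_{p\in\SSS_n}K_p$ is within $O((m_n+1)e^{-a_n})$ of that of $\Pi_n$. Apply (c) again, and then (b).
\end{proof}

Sequences along which a countable group of characters tends to $1$ at a summable rate appear in \cite{Be}. We need one with a term in every dyadic interval.

\begin{lem}\label{dyadic}
Let $G\subset\R$ be countable. There are $a_j\in[2^j,2^{j+1}]$ and $\eps_j>0$ with $\sum_j\eps_j<\infty$ such that each $t\in G$ satisfies $|e^{ita_j}-1|\le\eps_j$ for all large $j$.
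\end{lem}

\begin{proof}
For a set $F$ of $d$ real numbers, let $e_j(F)$ be the minimum of $\max_{t\in F}|e^{ita}-1|$ over $a\in[2^j,2^{j+1}]$. Given $\eps\in(0,1)$, split $\R$ into $O(\eps^{-d})$ Borel classes, on each of which every $a\mapsto e^{ita}$, $t\in F$, oscillates by at most $\eps$. Let $\delta_j$ be the supremum of the proportions that one class occupies in an interval of length $2^j$. Then $1\ge\delta_j\ge\delta_{j+1}\gg\eps^d$.

If $e_j(F)>\eps$, a class meets any interval of length $2^{j+1}$ in a set of diameter at most $2^j$, and so $\delta_{j+1}\le\delta_j/2$. This can happen for only $O(\log(2/\eps))$ values of $j\ge0$. Integrating in $\eps$, we get $\sum_je_j(F)<\infty$.

Now let $F_k$ be finite sets increasing to $G$, and choose $J_1<J_2<\cdots$ with $\sum_{j\ge J_k}e_j(F_k)\le2^{-k}$. For $J_k\le j<J_{k+1}$, let $a_j$ attain $e_j(F_k)$ and put $\eps_j=e_j(F_k)+2^{-j}$.
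\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Apply Lemma \ref{lift} to the $a_j$ of Lemma \ref{dyadic} with $j$ even, and to $m_j=\min(j,1/\eps_j)$. The resulting set $\SSS'$ satisfies $G\subset\T(M_{\beta,\SSS'})$, because $\sum m_j\eps_j^2<\infty$. By \eqref{nup}, we have $B(t)\gg m_j$ on $[2^{-j-4},2^{-j-2}]$ for large even $j$. Since $\sum e^{-cm_j}<\infty$ for every $c>0$, condition \eqref{test} holds, and $\T(M_{\beta,\SSS'})$ is countable.

The separation theorem gives a set $\SSS''$ whose T-group contains $G$ and misses $\T(M_{\beta,\SSS'})\setminus G$. Then $\SSS'\cup\SSS''$ still satisfies \eqref{test}, and its T-group is $G$ by \eqref{T}.
\end{proof}

We now fix $0<c<\kappa$ and describe the examples below the threshold. Put $w_1=4$ and $w_v=(2v+1)/v^2$ for $v\ge2$, so that $\sum_{l\le v}w_ll^2=(v+1)^2$. Let $N\ge3$ be an integer, to be fixed in the next lemma. Given sequences $(r_j)_{j\ge2}$ and $(u_j)_{j\ge2}$ with
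\[
r_2=2,\qquad(N-\tfrac12)r_j\le r_{j+1}\le Nr_j,\qquad0\le u_j\le j,
\]
we set
\[
Y_j=\sum_{v=1}^{N-1}vr_j\,\Pi_{v,j}\in r_j\Z .
\]
Here the $\Pi_{v,j}$ are independent Poisson variables, with mean $cw_v\log j$ if $v\ge2$ and mean $cw_1\log j+u_j$ if $v=1$. Lemma \ref{lift} provides a set $\SSS$ for which the flow of weights of $M_{\beta,\SSS}$ is the tail flow of $(Y_j)$.

Every large $R$ lies in some $[vr_j,(v+1)r_j)$ with $1\le v<N$. For these $v$ and $j$,
\[
\sum_{l\le v}cw_l(lr_j)^2\log j\ge cR^2\log j,\qquad\log j\sim\log\log R .
\]
It follows that $c_\beta(\SSS)\ge c$.

Let $U$ be an independent variable of finite variance and put $Z_j=U+\sum_{2\le l<j}Y_l$. Then $\Var Z_j\ll jr_{j-1}^2$. If all the $u_l$ vanish, then $\Var Z_j\ll r_{j-1}^2\log j$. We detect the irregularity of the law of $Z_J$ by a sum of almost orthogonal characters, as is done for Riesz products \cite{Pe}.

\begin{lem}\label{sing}
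There are $N$ and $\alpha>0$, depending only on $c$, for which the following holds when $J$ is large. Assume that $r_{l+1}=Nr_l$ for $J/4\le l\le J-2$. Let $\JJ$ be the set of multiples of $\lceil3\log J\rceil$ in $(J/2,J)$. For $j\in\JJ$ put $e_j=\exp(2\pi iZ_J/r_j)$ and $z_j=\EE e_j$. Then:
\begin{itemize}
\item[(i)] $\Var\sum_{\JJ}c_je_j\le2\sum_{\JJ}|c_j|^2$ for all complex $c_j$;
\item[(ii)] if $u_l\le1$ for $J/4\le l<J$, then $\sum_\JJ|z_j|^2\ge J^\alpha$;
\item[(iii)] if $u_l=l$ for $J/4\le l<J$, then $\sum_\JJ|z_j|\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Since $Z_J-Z_j\in r_j\Z$, we have $e_j=\exp(2\pi iZ_j/r_j)$. If $j<l$ belong to $\JJ$, then $Z_l-Z_j$ is independent of $Z_j$. Therefore
\[
|\operatorname{Cov}(e_j,e_l)|\le\frac{2\pi}{r_l}(\Var Z_j)^{1/2}\ll\sqrt J\,N^{-3\log J},
\]
which is at most $1/J$ for large $J$. This gives (i).

For a Poisson variable $\Pi$ of mean $m$ we have $|\EE e^{ix\Pi}|^2=e^{-2m(1-\cos x)}$. In case (iii), the variable $\Pi_{1,j-1}$ alone makes $|z_j|$ exponentially small in $J$. In case (ii), $U$ and the $u_l$ contribute $O(1)$ to $-\log|z_j|^2$. The remaining contribution is at most
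\[
2c\log j\,\bigg(\sum_{v<N}w_v\Big(1-\cos\frac{2\pi v}N\Big)+2\pi^2N^2\sum_{l\le j-2}\frac{r_l^2}{r_j^2}\bigg).
\]
As $N\to\infty$, the first sum tends to $2\int_0^{2\pi}(1-\cos x)\,dx/x=1/(2\kappa)$, and the second term is $O(N^{-2})$. Since $c<\kappa$, we can fix $N$ and $\alpha>0$ such that $|z_j|^2\gg j^{2\alpha-1}$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}{\rm(ii)}]
Take $u_j=0$, let $U$ be uniform on $[0,2]$, and put $g=1_{[0,1)}-1_{[1,2)}$. Let $g_J$ be the convolution of $g$ with the law of $Z_J-U$. Then $|g_J|$ is at most twice the density of $Z_J$. Write $\|h\|_{(r)}$ for the norm of $\sum_nh(\cdot+nr)$ in $L^1(\R/r\Z)$.

We construct integers $2=J_1<J_2<\cdots$ and the $r_j$, with $r_j=Nr_{j-1}$ unless $j$ is one of the $J_k$. For $J=J_{k+1}$ and $r=r_J$ we require
\begin{gather}
\|g_J\|_{(r)}\ge\|g_J\|_1-2^{-k},\label{keep}\\
\|\tau r\|>2N(\log J)^{-1/2}\qquad\text{for all }\tau\in r_{J_k}^{-1}\Z\text{ with }0<|\tau|\le k.\label{kill}
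\end{gather}
Suppose that $J_k$ and $r_{J_k}$ have been chosen. Let $J$ be large, and choose $r$ uniformly at random in $[(N-\frac12)r_{J-1},Nr_{J-1}]$. It suffices to show that each condition holds with probability tending to $1$ as $J\to\infty$. This is clear for \eqref{kill}, which involves a fixed finite set of $\tau$.

For \eqref{keep}, put $\Sigma=\sum_\JJ|z_j|^2\ge J^\alpha$ and
\[
\Phi(x)=\frac1\Sigma\sum_{j\in\JJ}\overline{z_j}\,e^{2\pi ix/r_j},\qquad A=\{x:|\Phi(x)|\ge\tfrac12,\ |x-\EE Z_J|\le r_{J-1}\log J\}.
\]
By Lemma \ref{sing}, $\Phi(Z_J)$ has mean $1$ and variance at most $2/\Sigma$. Chebyshev's inequality then shows that $\Prob(Z_J\in A)\to1$. On the other hand, $\Phi$ has period $r_{J-1}$ and mean square $1/\Sigma$. So the Lebesgue measure of $A$ is $O(r_{J-1}J^{-\alpha}\log J)$.

Let $A_r$ consist of the $x\in A$ such that $x+nr\notin A$ for all integers $n\ne0$. Only $|n|\le2\log J$ matter here. Hence a fixed $x\in A$ lies outside $A_r$ for a proportion $O(J^{-\alpha}\log^2J)$ of the $r$, and the average over $r$ of $\Prob(Z_J\notin A_r)$ tends to $0$. Reduction modulo $r$ is injective on $A_r$, so
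\[
\|g_J\|_{(r)}\ge\|g_J\|_1-4\,\Prob(Z_J\notin A_r).
\]
This completes the construction.

Since $Z_{J_{k+1}}-Z_{J_k}\in r_{J_k}\Z$, we have $\|g_{J_{k+1}}\|_1\ge\|g_{J_k}\|_{(r_{J_k})}$. Starting from $\|g\|_{(2)}=2$ and using \eqref{keep}, we get $D_0(g)\ge1$. As $\int g=0$, the flow is not trivial.

Suppose that $2\pi\tau\ne0$ belongs to the T-group. By Lemma \ref{lift}, $\|\tau r_j\|\le(\log j)^{-1/2}$ for large $j$. Let $n_j$ be the integer nearest to $\tau r_j$. For large $j$, the relation $r_{j+1}=Nr_j$ forces $n_{j+1}=Nn_j$. Thus for large $k$ the ratio $n_j/r_j$ has a constant value $\tau_k\in r_{J_k}^{-1}\Z$ on $J_k\le j<J_{k+1}$, and $0<|\tau_k|\le k$. With $J=J_{k+1}$,
\[
\|\tau_kr_J\|\le\|\tau r_J\|+N\|\tau r_{J-1}\|\le2N(\log J)^{-1/2},
\]
contrary to \eqref{kill}. So the T-group is $\{0\}$. As the flow is not trivial, the type is III$_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}{\rm(iii)}]
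As in \cite{ST}, we use turbulence. Hjorth's theorem, applied to the turbulent action of $\ell^1$ on $\R^\N$ by translation, says the following \cite[Chapter 3]{Hj}. If a Borel map from $\R^\N$ to countable structures sends each coset of $\ell^1$ into one isomorphism class, then it sends a comeagre set into one isomorphism class.

For $x\in\R^\N$ take $r_j=2N^{j-2}$ and $u_j=\min(|x_j|,j)$. Let $\SSS(x)$ be the set given by Lemma \ref{lift}, with $n_0$ independent of $x$. The map $x\mapsto\SSS(x)$ is Borel. If $x-y\in\ell^1$, then $\sum p^{-\beta}$ converges over the symmetric difference of $\SSS(x)$ and $\SSS(y)$, and the two type III factors are isomorphic by (c). A complete invariant as in the statement would therefore make the factors isomorphic for all $x$ in a comeagre set.

By Baire's theorem, this set contains $x$ and $y$ such that, for infinitely many $J$, we have $|x_l|<1$ and $|y_l|>l$ whenever $J/4\le l<J$. Take $U$ Gaussian. The variables $e_j^x$ and $e_j^y$ of Lemma \ref{sing} do not depend on $J$, and they are eigenfunctions of the two tail flows with the same eigenvalue $2\pi/r_j$. By ergodicity, an isomorphism of the flows sends $e_j^x$ to $\zeta_je_j^y$ with $|\zeta_j|=1$.

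Put $\Sigma=\sum_\JJ|z_j^x|^2$. Along our sequence of $J$, Lemma \ref{sing} gives
\[
\frac1\Sigma\sum_\JJ\overline{z_j^x}\,e_j^x\to1,\qquad\frac1\Sigma\sum_\JJ\overline{z_j^x}\,\zeta_je_j^y\to0
\]
in probability. This is impossible, since convergence in probability depends only on the measure class.
\end{proof}

\section{The case $\beta=1$}

In this section
\[
\Lambda=\sum_{p\in\SSS}\frac1p\,\delta_{\log p},\qquad L(u)=\Lambda((0,e^u]),\qquad\psi_u(t)=\int_{a\le e^u}(1-\cos ta)\,d\Lambda(a).
\]
Thus $H(x)=L(\log\log x)$, and $\T(M_{1,\SSS})=\{t:\psi_\Lambda(t)<\infty\}$ by \cite[Lemma 2.6]{BZ}. Mertens' theorem and the Brun--Titchmarsh inequality give
\begin{equation}\label{BT}
L(u)\le u+O(1),\qquad\Lambda([a,a+h])\ll h/a\quad\text{for }a\ge2,\ h\ge e^{-a/2}.
\end{equation}
Let $\mu_{(u)}$ be the law of the sum of the $X_p$ with $p\in\SSS$ and $\log p\le e^u$. Its mean is $O(e^u)$, and \eqref{nup} shows that $|\widehat\mu_{(u)}|\le e^{-\psi_u/3}$.

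Call an interval $Q$ \emph{singly occupied} if the sum of the $K_p$ with $p\in\SSS$ and $\log p\in Q$ equals $1$. When $\Lambda(Q)=O(1)$, this event has probability $\gg\Lambda(Q)$. Conditionally on it, the sum of the corresponding $X_p$ has law $\Lambda|_Q/\Lambda(Q)$.

Let $c_k$ be the barycentre of $\Lambda$ on $[k,k+1)$, with $c_k=k$ if this interval has no mass. Put $d(a)=|a-c_{\lfloor a\rfloor}|$ and $E=\int d^2\,d\Lambda$.

\begin{lem}\label{Einf}
If $E=\infty$, then the flow of weights of $M_{1,\SSS}$ has pure point spectrum.
\end{lem}

\begin{proof}
Let $Y_k$ be the sum of the $X_p$ with $\log p\in[k,k+1)$. Let $\xi_k=-1$ if this interval is singly occupied, and $\xi_k=Y_k$ otherwise. Then $|Y_k-Y_k'|\le1$ and $\EE(Y_k-Y_k')^2\gg\int_{[k,k+1)}d^2\,d\Lambda$. So beyond any index there are pair measures $\rho$ with $\sigma(\rho)$ arbitrarily large and $\psi_\rho(t)\ge\sigma(\rho)^2t^2/3$ on $[-1,1]$. Proposition \ref{crit} applies.
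\end{proof}

By dominated convergence, every non-negative $d_1\in L^2(\Lambda)$ satisfies
\begin{equation}\label{cheb}
\Lambda\{d_1>\eps\}=o(\eps^{-2})\qquad\text{as }\eps\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{one}{\rm(i)}]
Let $d_1$ be either $d$ or $a\mapsto|e^{ita}-1|$, with $t\ne0$. In each unit interval, the set $\{d_1\le\eps\}$ is covered by $O(1)$ intervals of length $\eps$. If $d_1\in L^2(\Lambda)$, then \eqref{BT} and \eqref{cheb} give
\[
L(u)\ll\eps u+\log(1/\eps)+o(\eps^{-2}).
\]
Taking $\eps=\delta u^{-1/3}$ with $\delta$ arbitrarily small, we find $L(u)=o(u^{2/3})$. The hypothesis therefore implies both $E=\infty$ and $\T(M_{1,\SSS})=\{0\}$. By Lemma \ref{Einf} the flow is trivial.
\end{proof}

In the next three statements we assume that $L(u)\ge c\sqrt u$ for some $c>0$ and all large $u$.

\begin{lem}\label{rank}
The group $\T(M_{1,\SSS})$ has rank at most one.
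\end{lem}

\begin{proof}
Suppose that it contains $t_1,t_2>0$ with $\alpha=t_2/t_1$ irrational. Then $d_1(a)=\max_j|e^{it_ja}-1|$ belongs to $L^2(\Lambda)$. Let $q$ be the denominator of a convergent of $\alpha$, so that $\|n\alpha\|\ge1/(2q)$ for $0<n<q$.

If $d_1(a)\le1/q$, then $a=2\pi n/t_1+O(1/q)$ for an integer $n$ with $\|n\alpha\|=O(1/q)$. Any $q$ consecutive integers include only $O(1)$ such $n$. By \eqref{BT} and \eqref{cheb},
\[
c\sqrt u\le L(u)\ll u/q^2+\log q+o(q^2).
\]
For $u=\delta q^4$, with $\delta$ small and $q$ large, this is false.
\end{proof}

\begin{lem}\label{space}
Assume $E<\infty$. For every $K\ge1$ there is $C_K$ such that
\[
\psi_u(\eta)\ge K\min(\log(1/|\eta|),\log u)-C_K\qquad\text{for }u\ge1,\ |\eta|\ge\exp(-u^{1/6}).
\]
\end{lem}

\begin{proof}
Let $\delta\in(0,1)$ be small in terms of $K$ and $c$. We may assume that $\eta>0$ and that $w=\log(1/\eta)$ is large in terms of $\delta$. Then $u\ge w^6$ is large too. Put $d_1(a)=|e^{i\eta a}-1|$ and let
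\begin{equation}\label{range}
\max(\eta,u^{-1/5})\le\eps\le1/w .
\end{equation}
The set $\{a\ge1/\eta:d_1(a)\le\eps\}$ lies in intervals of length $O(\eps/\eta)$ around the points $2\pi l/\eta$, $l\ge1$. The $l$th of these meets $O(\eps/\eta)$ of the intervals $[k,k+1)$. In each of them, $\{d\le\delta\eps\}$ has mass $O(\delta\eps\eta/l)$ by \eqref{BT}. So there is an absolute constant $C$ such that, for $v\ge1$,
\[
\Lambda\{a\le e^v:d(a)\le\delta\eps,\ d_1(a)\le\eps\}\le w+C+C\delta\eps^2v .
\]

Define $v$ by $C\delta\eps^2\sqrt v=c/3$. By \eqref{range} we have $w^3\le v\le u$, so the right-hand side is at most $\frac23c\sqrt v$. Since $L(v)\ge c\sqrt v$, it follows that
\[
\Lambda\{d>\delta\eps\}+\Lambda\{a\le e^u:d_1(a)>\eps\}\ge\frac{c\sqrt v}3=\frac{c^2}{9C\delta\eps^2}.
\]
Multiply by $2\eps$ and integrate over \eqref{range}. The logarithmic length of this range is at least $\frac1{30}\min(w,\log u)$, and we obtain
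\[
\frac E{\delta^2}+2\psi_u(\eta)\ge\frac{c^2}{135\,C\delta}\min(w,\log u).
\]
For $\delta$ small enough this is the assertion.
\end{proof}

\begin{prop}\label{pp}
The flow of weights of $M_{1,\SSS}$ has pure point spectrum.
\end{prop}

\begin{proof}
By Lemma \ref{Einf} we may assume $E<\infty$. Our assumptions survive the removal of finitely many primes, so it is enough to verify Lemma \ref{bohr} for $D=D_0$. Fix $f\in\FF$ with $\widehat f$ supported in $[-A,A]$. For large $u$ put
\[
\ell=\exp(u^{1/6}),\qquad u_0=u^{1/7},\qquad W_u=\{t\in[-A,A]:\psi_u(t)\le30\log u\}.
\]
Let $F_u$ be a maximal subset of $W_u$ whose points are at mutual distance at least $1/\ell$.

If $t\ne t'$ belong to $F_u$, then $\psi_u(t-t')\le120\log u$. Lemma \ref{space} with $K=1000$ gives $|t-t'|\ge1/u_0$, so $F_u$ has $O(u_0)$ points. The same lemma at $u_0$ now gives $\psi_{u_0}(t-t')\ge1000\log(1/|t-t'|)-O(1)$. Hence, uniformly in $u$ and $y\ge0$,
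\begin{equation}\label{count}
\#\{t\in F_u:\psi_{u_0}(t)\le y\}\ll e^{y/250}.
\end{equation}

Choose $\varphi\in\FF$ such that $0\le\widehat\varphi\le1$, $\widehat\varphi=1$ on $[-1,1]$ and $\widehat\varphi=0$ outside $[-2,2]$. Put $\varphi^t(x)=e^{-itx}\varphi(x/\ell)/\ell$. Fix $s$ and write
\[
g=f_s-f=\sum_{t\in F_u}g*\varphi^t+h .
\]
For any complex measure $m$ with a first moment,
\[
\|\varphi^t*m-\widehat m(t)\varphi^t\|_1\le\frac{\|\varphi'\|_1}{\ell}\int|x|\,d|m|(x).
\]
Take $m=g*\mu_{(u_0)}$ and note that $u_0e^{u_0}/\ell\to0$. As $u\to\infty$, we get
\begin{equation}\label{major}
\sum_{t\in F_u}D(g*\varphi^t)\le\|\varphi\|_1\|f\|_1\sum_{t\in F_u}|e^{its}-1|\,e^{-\psi_{u_0}(t)/3}+o(1).
\end{equation}

We claim that $D(h)\to0$. As in Hal\'asz's method \cite{Hal}, we combine a uniform bound for the small primes with an $L^2$ bound for one large prime. In this part the constants may depend on $f$ and $s$. We have $\|h\|_1\ll u_0$ and $\int|xh(x)|\,dx\ll u_0\ell$. Also $|\widehat h|\le|\widehat g|$ and $\widehat h$ vanishes on $W_u$, so that
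\begin{equation}\label{minor}
|\widehat h\,\widehat\mu_{(u)}|\le u^{-10}|\widehat g| .
\end{equation}

Consider the intervals $Q_k=(ke^u,(k+1)e^u]$ for $1\le k\le\exp(u^3)$. Each has mass $O(1)$. Call $Q_k$ \emph{rich} if $\Lambda(Q_k)\ge1/(ku^3)$. The rich intervals have total mass at least $L(u^3)-L(u)-2\gg u^{3/2}$. So, with probability $1-O(e^{-u})$, one of them is singly occupied. Conditioning on the first such interval preserves the independence of the different intervals. Therefore
\[
D(h)\le o(1)+\max_{Q_k\text{ rich}}\|h*\mu_{(u)}*\lambda_k\|_1,\qquad\lambda_k=\Lambda|_{Q_k}/\Lambda(Q_k).
\]
By \eqref{BT}, $\lambda_k$ gives mass $O(u^3e^{-u})$ to every unit interval, whence $\|g*\lambda_k\|_2^2\ll u^3e^{-u}$. By \eqref{minor}, Plancherel's formula and the Cauchy--Schwarz inequality, the integral of $|h*\mu_{(u)}*\lambda_k|$ over $|x-ke^u|\le ue^u$ is $O(u^{-8})$. The first moment of this function about $ke^u$ is $O(u_0e^u)$, so the rest of its integral is $O(u_0/u)$. This proves the claim.

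Finally fix $y$. Along a sequence of $u$ which does not depend on $s$, the sets in \eqref{count} converge to a finite set $F$. From \eqref{count}, \eqref{major} and the claim,
\[
D(f_s-f)\ll e^{y/250}\max_{t\in F}|e^{its}-1|+e^{-y/4},
\]
with a constant independent of $s$ and $y$. Lemma \ref{bohr} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{one}]
Lemma \ref{rank} and Proposition \ref{pp} give the first assertion of (ii). The remaining assertions follow from one construction, modelled on \cite[\S2]{BZ}. Choose $b>0$, numbers $\eps_j\in[1/j,1]$, and sets $A_j$ of integers in $[2^j,2^{j+1})$. Let $\SSS$ consist of the primes with $\log p\in[bn,b(n+\eps_j))$ for some $j$ and some $n\in A_j$. By the prime number theorem, each of these windows has $\Lambda$-mass $\asymp\eps_j2^{-j}$ when $j$ is large.

\emph{Every group of rank at most one occurs.} For $G=\{0\}$ take $\SSS=\PP$. Otherwise write $G=\bigcup_j(t_0/q_j)\Z$ with $t_0>0$, $q_1=1$ and $q_j\mid q_{j+1}$. Repeating terms, we may assume $q_j\le j^{1/10}$. Take $b=2\pi/t_0$ and $\eps_j=j^{-2/5}$, and let $A_j$ consist of the multiples of $q_j$. Then $L(u)\gg\sqrt u$, so the T-group is countable. It contains $G$ because $\sum\eps_j^3<\infty$. As in the proof of Theorem \ref{converse}, the separation theorem lets us enlarge $\SSS$ so that the T-group equals $G$.

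\emph{The exponent $2/3$.} Let $\delta>0$ be small. Take $b=1$ and $\eps_j=j^{-1/3-\delta}$, and let $A_j$ contain all the integers of its range. Then $L(u)\asymp u^{2/3-\delta}$ and $2\pi\in\T(M_{1,\SSS})$, so the factor is not $R_\infty$.

\emph{The exponent $1/2$.} Take $b=1$ and $\eps_j=j^{-1/4-\delta}$. Let $0=J_0<J_1<\cdots$ increase rapidly, and put $q_k=2^{J_k}$. For $j<J_1$ let $A_j$ be empty. For $J_k\le j<J_{k+1}$ and $k\ge1$, let $A_j$ consist of $\lceil\eps_j2^j\rceil$ integers whose residues modulo $q_k$ have the form $lq_{k-1}$ with $0\le l\le\eps_jq_k$. There are enough such integers once $\eps_{J_k}q_{k-1}<1$. Then $L(u)\asymp u^{1/2-2\delta}$.

Since $q_k$ divides every element of $A_j$ for $j\ge J_{k+1}$, we have
\[
\psi_\Lambda(2\pi/q_k)\ll\sum_{j<J_k}\eps_j^2\,4^{j-J_k}+q_{k-1}^2\sum_{j\ge J_k}\eps_j^4+q_k^{-2}\sum_j\eps_j^4 .
\]
For fixed $J_{k-1}$, the right-hand side tends to $0$ as $J_k\to\infty$. We can thus arrange that $\psi_\Lambda(2\pi/q_k)\le4^{-k}$ for all $k\ge1$. The function $\sqrt{\psi_\Lambda}$ is subadditive and lower semicontinuous, so every subsum of $\sum_{k\ge1}2\pi/q_k$ belongs to $\T(M_{1,\SSS})$. This group is uncountable, and $M_{1,\SSS}$ is not isomorphic to any $R(G)$.
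\end{proof}

\end{document}
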